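# A quasi-polynomial multistep Monte Carlo scheme for optimal switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of computing the value of an optimal switching problem with $N$ dates and $K$ regimes, when the underlying Markov process has arbitrary dimension and is known only through a simulator. The dimension-free bounds available so far are exponential in $N$. We prove that, for every fixed $K\ge2$, accuracy $\varepsilon$ is reached with $\exp(C_K\ln^{5K-5}(3N/\varepsilon))$ operations, assuming only that the rewards are bounded. The method builds on the multistep principle of the deep backward scheme of Germain, Pham and Warin (SIAM J. Sci. Comput. 44, 2022). Earlier approximations are used along whole trajectories, with their martingale increments subtracted. Combined with an induction on the number of regimes, this reduces the nesting depth from $N$ to a power of $\ln(N/\varepsilon)$. We also show that $K$ cannot grow freely: with $K$ of order $N^2$, every algorithm needs $2^N$ evaluations. An application to the switching of high-dimensional diffusions is given.

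## 1 Introduction

Consider the dynamic programming equation

$$
\begin{cases}
V_t(x,i)=\displaystyle\max_{1\le j\le K}\Big\{r_t(x,i,j)+\mathbb E\big[V_{t+1}(X_{t+1},j)\mid X_t=x\big]\Big\}, & t=0,\dots,N-1,\\[2mm]
V_N(x,i)=g(x,i).
\end{cases}\tag{1.1}
$$

Here $X$ is a Markov process in an arbitrary measurable space, $i\in\{1,\dots,K\}$ is the current regime, and $r_t(x,i,j)$ is the profit at date $t$ net of the cost of moving to regime $j$. The controller chooses the regime but has no influence on $X$. This optimal switching problem is a standard model for power plants and storage facilities. It is also the discrete form of a system of variational inequalities, or of an obliquely reflected backward stochastic differential equation (BSDE) [HT10].

In high dimension, (1.1) is solved by simulation. Regression methods [CL08, ACLP14], neural networks [BCN23] and dual methods [YW26] are used for this purpose. Their guarantees rest on the approximation of functions of $x$, and do not bound the total work independently of the dimension. Nested simulation [KMN02] is dimension-free, but its cost is exponential in $N$. For general Markov decision processes this is unavoidable [KMN02].

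The exponential cost has been removed under extra structure. Multilevel Picard methods are polynomial when each step is within $O(1/N)$ of a linear map [BJK20], which fails for a maximum. They also cover discounted problems, with an exponent depending on the discount factor [BJKK23]. For optimal stopping, the method of [CG18] is polynomial in $N$ for fixed $\varepsilon$, but exponential in a power of $1/\varepsilon$. It was extended to a bounded number of control changes in [Che21]. To our knowledge, it has remained open whether (1.1) requires exponential cost, even for three regimes.

We show that the answer depends on the number of regimes. For each fixed $K$, the cost is quasi-polynomial in $N/\varepsilon$, whatever the process and however often it is optimal to switch (Theorem 3.1). When $K$ is of order $N^2$, it is exponential in $N$ (Theorem 3.2). We do not obtain a polynomial bound for fixed $K$.

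Our starting point is the multistep scheme of Germain, Pham and Warin [GPW22] for semilinear PDEs, which follows [BD07, GT16]. Its regression target involves all previously computed approximations along the remaining trajectory, corrected by their martingale increments. As a result, errors are not amplified from date to date. We use the same two devices to shorten the nesting of simulations. Averaging over whole trajectories crosses all dates in one level. Subtracting the martingale of the current approximation leaves a problem whose rewards have the size of the current error. The new ingredient is a pair of reductions that remove one regime at a polylogarithmic cost in depth.

Section 2 introduces sampled trees, reviews existing schemes and describes ours. The complexity results are stated in Section 3 and proved in Section 4. Section 5 treats diffusions in continuous time.

## 2 Monte Carlo Schemes for Optimal Switching

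### 2.1 Sampled Trees

Fix $n\ge1$. The *sampled tree* has depth $N$, and its root carries the initial state $x_0$. A node of depth $t<N$ carrying $x$ has $n$ children, which carry independent samples of $X_{t+1}$ given $X_t=x$. Only a small part of this tree will be generated.

Choosing children uniformly makes the tree a filtered probability space, with conditional expectations $\mathbb E_t$. A *process* is a function on the nodes, and $\|\cdot\|$ is the maximum over nodes and regimes. We use two classes of problems with $k$ regimes, whose data $r,g$ are processes. In both, $V_N=g_N$, and for $t<N$,

$$
\begin{aligned}
\mathcal P_k:&\quad V_t(i)=\max_j\{r_t(i,j)+\mathbb E_tV_{t+1}(j)\},\\
\mathcal Q_k:&\quad V_t(i)=\max\Big\{g_t(i),\ \max_j\{r_t(i,j)+\mathbb E_tV_{t+1}(j)\}\Big\}.
\end{aligned}
$$

Thus $\mathcal Q_k$ adds the right to *exit* with reward $g_t(i)$. A *strategy* is a sequence of regimes $(\iota_t)$ with $\iota_{t+1}$ known at date $t$, together with an exit time in the case of $\mathcal Q_k$. To *solve a problem with accuracy $\eta$* is to produce $\tilde V$ with $\|\tilde V-V\|\le\eta$, and a feedback rule that is $\eta$-optimal from every node and regime.

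A *scheme* is a finite list of vector-valued processes. The first is the data. Each further process $Y$ is obtained from earlier ones by one of three operations.

- **(O1)** $Y_t$ is a function of $t$ and of earlier processes at dates $0,\dots,t$ of the current branch.
- **(O2)** $Y_t=\mathbb E_tZ_{t+1}$ for an earlier process $Z$.
- **(O3)** $Y$ is any process with $|Y_t-\mathbb E_t\Phi_t|\le\zeta$ at every node, coordinate by coordinate. Here $\Phi_t$ is a function of $t$ and of earlier processes along the *whole* branch, and $\zeta$ is a tolerance.

The *depth* is the length of the list. Statements about a scheme must hold for all admissible outcomes of (O3).

For $B\ge1$ and $\eta\in(0,1]$, put $L=\ln(3NB/\eta)$. A class has *order $a$* if a scheme of depth $O(L^a)$ solves with accuracy $\eta$ all its problems with data bounded by $B$, on every tree. We require that the dimensions of the processes, the cost of evaluating the functions in (O1) and (O3), the bounds on $\Phi$, and $1/\zeta$ all be $e^{O(L)}$. Constants may depend on $k$, but not on $n$.

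**Remark 2.1.** It suffices to approximate $V_0(i_0)$ at the root for a given regime $i_0$. Indeed, copies of such a scheme, one for each starting date and regime, can be run as coordinates of a single scheme of the same depth. This gives values at all nodes. If they have accuracy $\eta/(2N)$, the greedy rule loses at most $\eta/N$ per date and is $\eta$-optimal.

### 2.2 Existing Schemes

• **Sparse sampling [KMN02].** Backward induction on the whole tree uses (O1) and (O2) only. Its depth is of order $N$ and it visits $n^N$ leaves.

• **Multistep backward schemes [BD07, GT16, GPW22].** The approximation at date $t$ is fitted to a sum over all later dates. In [GPW22], the estimated martingale increments are subtracted from this sum. The counterpart here is the following identity, valid for any process $U$ and any strategy:

$$
\begin{aligned}
&g_\tau(\iota_\tau)+\sum_{s=t}^{\tau-1}\Big[r_s(\iota_s,\iota_{s+1})-U_{s+1}(\iota_{s+1})+\mathbb E_sU_{s+1}(\iota_{s+1})\Big]\\
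&\qquad=U_t(\iota_t)+\sum_{s=t}^{\tau-1}\Big[r_s(\iota_s,\iota_{s+1})+\mathbb E_sU_{s+1}(\iota_{s+1})-U_s(\iota_s)\Big]+(g_\tau-U_\tau)(\iota_\tau).
\end{aligned}\tag{2.1}
$$

• **Dual schemes [Rog02, HK04, BSS10].** Maximizing (2.1) branch by branch gives an upper bound on the value. Iterations of this bound were studied in [CG18, CMLY24]. We use such an iteration for $\mathcal Q_1$ only.

### 2.3 The Multistep Switching Scheme

The scheme follows the chain $\mathcal Q_1\to\mathcal P_2\to\mathcal Q_2\to\mathcal P_3\to\cdots\to\mathcal P_K$, using three routines.

• **Routine A, for $\mathcal Q_1$.** Define, with the maximum taken branch by branch,

$$
(\mathcal TU)_t=\mathbb E_t\max_{t\le\tau\le N}\Big\{g_\tau+\sum_{s=t}^{\tau-1}\big(r_s-U_{s+1}+\mathbb E_sU_{s+1}\big)\Big\}.
$$

Start from $U^0=0$, and let $U^{m+1}$ approximate $\mathcal TU^m$ with tolerance $\zeta$.

• **Routine B, for $\mathcal P_k$ given $\mathcal Q_{k-1}$.** We improve a reference strategy $\rho$ from $i_0$, initially constant. Write $J(\rho)$ for its expected payoff and $\ell_t=r_t(\rho_t,\rho_{t+1})$.

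An *excursion* leaves $\rho_t$ at date $t$ for a regime other than $\rho_{t+1}$. It lasts until its first return to $\rho$, or until $N$. Its *gain* is its reward minus that of $\rho$ over the same steps, including terminal rewards if it does not return. Given a price process $\Lambda\ge0$, its *profit* is its gain minus the sum of $\Lambda_s$ over its steps.

An excursion in progress moves among the $k-1$ regimes other than $\rho_t$, labelled in increasing order, and a return acts as an exit. Its optimal remaining profit $W$ therefore solves a problem of $\mathcal Q_{k-1}$. The rewards are $r_t(i,j)-\ell_t-\Lambda_t$. The exit rewards are $r_t(i,\rho_{t+1})-\ell_t-\Lambda_t$ for $t<N$, and $g_N(i)-g_N(\rho_N)$ at $N$. The best expected profit of an excursion started at $t$ is

$$
\Pi_t=\max_{j\ne\rho_{t+1}}\big\{r_t(\rho_t,j)-\ell_t-\Lambda_t+\mathbb E_tW_{t+1}(j)\big\}.\tag{2.2}
$$

One *round* sets $M=\lceil\log_2(2(N+1)B/\zeta)\rceil$ and $\Lambda^1\equiv\zeta$, and performs for $m=1,\dots,M$:

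1. Solve the excursion problem for the prices $\Lambda^m$ with accuracy $\zeta$. Insert the computed values in (2.2) to get $\tilde\Pi^m$.
2. Let $\rho^m$ follow $\rho$, except that it starts the maximizing excursion whenever it is in regime $\rho_t$ and $\tilde\Pi^m_t\ge2\zeta$. It continues this excursion with the computed feedback rule.
3. Let $\chi^m_t$ be the indicator that step $t$ belongs to an excursion of $\rho^m$. Set $\Lambda^{m+1}=(1+\chi^m)\Lambda^m$.

The round ends by estimating each $J(\rho^m)$ with tolerance $\zeta$ and replacing $\rho$ by the strategy with the best estimate.

• **Routine C, for $\mathcal Q_k$ given $\mathcal P_k$.** Start from $U=0$ and $\delta=(N+1)B$. A *round* receives $U$ with $\|U-V\|\le\delta$ and halves the error. We describe it at the root, and extend it to all nodes by Remark 2.1. Put $\zeta=1/(50N)$.

*(i) Martingale correction.* Following (2.1), set

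$$
R_t(i,j)=\max\Big\{-2,\frac{r_t(i,j)+\mathbb E_tU_{t+1}(j)-U_t(i)}{\delta}\Big\},\qquad
G_t(i)=\max\Big\{-1,\frac{g_t(i)-U_t(i)}{\delta}\Big\}.
$$

*(ii) Reference and horizon.* Solve $\mathcal P_k$ with rewards $R$, terminal reward $0$ and accuracy $1$. Let $\rho$ be the resulting strategy from $i_0$, and put $\ell_t=R_t(\rho_t,\rho_{t+1})$. By Routine A, solve $\mathcal Q_1$ with running reward $\ell$, exit reward $0$ and accuracy $\zeta$, obtaining $\tilde y$. Set

$$
A_t=\sum_{s<t}\big(\tilde y_s-\ell_s-\mathbb E_s\tilde y_{s+1}\big)^+,\qquad
\sigma=\min\{t:A_t\ge200\}\wedge N.
$$

*(iii) Relaxed problem.* For prices $\Lambda\ge0$, define

$$
\theta_t=\mathbb E_t\Big[\sum_{s=t}^{\sigma-1}(\ell_s+\Lambda_s)+G_\sigma(\rho_\sigma)\Big],\qquad t\le\sigma.
$$

The relaxed problem ends at $\sigma$ with reward $G_\sigma(i)$. Before $\sigma$ there is no exit, and three kinds of moves are available in regime $i$:

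- an *ordinary move* to any $j$, with reward $R_t(i,j)$;
- if $i=\rho_t$, a *reference move* to $\rho_{t+1}$, with reward $\ell_t+\Lambda_t$;
- a *restart*, which leads to $\rho_{t+1}$ with reward $G_t(i)-\mathbb E_t\theta_{t+1}-\frac1{10}$.

This problem belongs to $\mathcal P_k$: keep the best move between each pair of regimes, and let all rewards vanish after $\sigma$. Write $J_\Lambda$ for its expected payoff. Compute $\theta$ with tolerance $\zeta$ and solve the resulting problem with accuracy $\zeta$. This gives a strategy $\pi$.

Let $\nu$ be the date following the twentieth restart of $\pi$, with $\nu=\infty$ if there is none. Let $\hat\pi$ follow $\pi$ until $\nu$ and use only reference moves afterwards. Define

$$
Y=J_\Lambda(\hat\pi)+2\,\mathbb P(\nu\le\sigma),\qquad
\gamma_t=\mathbf 1_{\{\hat\pi\text{ makes a reference move at }t\}}-\#\{\text{restarts of }\hat\pi\text{ at dates}<t\}.\tag{2.3}
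$$

*(iv) Price updates.* Put $\alpha=10^{-6}$, $M=\lceil10^7(210\ln(4N)+1)\rceil$ and $\Lambda^1\equiv1/N$. For $m=1,\dots,M$, apply (iii) to $\Lambda^m$, obtaining $Y^m$ and $\gamma^m$, and set

$$
\Lambda^{m+1}=\min\{4,\ (1-\alpha\gamma^m)\Lambda^m\}.
$$

Estimate each $Y^m$ by (O3), using the computed $\theta$, and let $\bar Y$ be the mean of the estimates. The new value at the root is $U_0(i_0)+\delta\bar Y$.

**Remark 2.2.** The doubling of prices in Routine B is borrowed from online routing [AAP93]. The update in (iv) and its regret estimate are those of multiplicative weights [AHK12], in the form of [CMS07]. Both routines rely on $X$ being uncontrolled, which allows several strategies to be run along the same branch.

## 3 Complexity Analysis

**Assumption 3.1.** The functions $r_t$ and $g$ are measurable with values in $[-1,1]$. A simulator returns, for any $(t,x)$, an independent sample of $X_{t+1}$ given $X_t=x$.

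We count as one operation a call to the simulator, an evaluation of a reward, an arithmetic operation or comparison, a memory access, or the drawing of a uniform index.

### 3.1 A Fixed Number of Regimes

**Theorem 3.1 (Quasi-polynomial upper bound).** *For every $K\ge2$ there is a constant $C_K$ with the following property. Under Assumption 3.1, for all $N\ge1$ and $\varepsilon\in(0,1]$, a randomized algorithm computes $\hat V$ such that*

$$
\mathbb E\big|\hat V-V_0(x_0,i_0)\big|\le\varepsilon
$$

*in at most $\exp\big(C_K\ln^{5K-5}(3N/\varepsilon)\big)$ operations.*

**Remark 3.1.** The dimension enters only through the cost of one simulation or one reward evaluation. Non-Markovian processes are covered by taking the history as the state. The proof also gives the $K$ continuation values with an expected maximal error of at most $\varepsilon$. Acting greedily with accuracy $\varepsilon/(2N)$ at each date is therefore an $\varepsilon$-optimal policy, with the same form of cost.

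The theorem rests on three propositions, one for each routine.

**Proposition 3.1.** *The class $\mathcal Q_1$ has order $1$.*

**Proposition 3.2.** *Let $k\ge2$. If $\mathcal Q_{k-1}$ has order $a$, then $\mathcal P_k$ has order $a+3$.*

**Proposition 3.3.** *If $\mathcal P_k$ has order $a\ge1$, then $\mathcal Q_k$ has order $a+2$.*

### 3.2 A Growing Number of Regimes

**Theorem 3.2 (Lower bound).** *Let $p$ be a prime with $p^2\le K$, let $\varepsilon\in(0,1/3)$, and put*

$$
D=\min\Big\{N,\ \Big\lfloor(p-1)\ln\frac1{3\varepsilon}\Big\rfloor\Big\}.
$$

*Any randomized algorithm with mean absolute error at most $\varepsilon$ for all data satisfying Assumption 3.1 evaluates the rewards at least $2^D$ times in the worst case.*

**Remark 3.2.** For $K\ge4$, Bertrand's postulate allows $p\ge\sqrt K/2$. Hence $2^N$ evaluations are needed for $\varepsilon=1/9$ as soon as $K\ge4(N+1)^2$. For fixed $K$ and $N\ge(p-1)\ln(1/(3\varepsilon))$, the bound is at least $\frac12(3\varepsilon)^{-(p-1)\ln2}$. This rules out every estimate of the form $F(K)(N/\varepsilon)^c$ with $c$ independent of $K$.

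## 4 Proofs of the Main Results

### 4.1 Proof of Proposition 3.1

Call $U$ a supersolution if $U_N=g_N$ and

$$
a_t:=U_t-r_t-\mathbb E_tU_{t+1}\ge0,\qquad b_t:=U_t-g_t\ge0.
$$

Supersolutions dominate $V$ by backward induction. For every $U$, the process $\mathcal TU$ is a supersolution, as one sees by restricting its maximum to $\tau=t$ or to $\tau>t$. Also, $\|\mathcal TU-\mathcal TU'\|\le2N\|U-U'\|$.

Let $U$ be a supersolution with $e:=U-V\le\delta$, where $\delta>0$, and fix $t$. By (2.1),

$$
(\mathcal TU)_t=U_t-\mathbb E_tZ,\qquad Z=\min_{t\le\tau\le N}\Big\{\sum_{s=t}^{\tau-1}a_s+b_\tau\Big\}\ge0.
$$

Since $e_s=\min\{b_s,\,a_s+\mathbb E_se_{s+1}\}$, every stopping time $\nu\ge t$ satisfies $e_t\le\mathbb E_t[\sum_{s=t}^{\nu-1}a_s+e_\nu]$. Take for $\nu$ the first date at which

$$
\sum_{s=t}^{\nu-1}a_s+b_\nu\le\delta/2\qquad\text{or}\qquad\sum_{s=t}^{\nu}a_s>\delta/2.
$$

Such a date exists because $b_N=0$, and $\sum_{s=t}^{\nu-1}a_s\le\delta/2$. On $\{Z\le\delta/2\}$ the first condition holds at $\nu$. Markov's inequality then gives

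$$
e_t\le\delta/2+\delta\,\mathbb P_t(Z>\delta/2)\le\delta/2+2\,\mathbb E_tZ.
$$

Hence $0\le(\mathcal TU)_t-V_t=e_t-\mathbb E_tZ\le e_t/2+\delta/4\le3\delta/4$.

Apply this to the supersolution $\mathcal TU^{m-1}$, which is within $\zeta$ of $U^m$. We get

$$
\|\mathcal TU^m-V\|\le\tfrac34\|\mathcal TU^{m-1}-V\|+2N\zeta,\qquad\|\mathcal TU^0-V\|\le2(N+1)B.
$$

So $O(L)$ iterations suffice, with $1/\zeta=e^{O(L)}$ and all quantities bounded by $e^{O(L)}$. ∎

### 4.2 Proof of Proposition 3.2

Consider one round of Routine B. Write $V^*=V_0(i_0)$, and let $\Pi^m$ be the exact quantity (2.2) for the prices $\Lambda^m$.

*Step 1. Each strategy earns the prices it raises.* An excursion started by $\rho^m$ at date $t$ has conditional expected profit at least $\tilde\Pi^m_t-2\zeta\ge0$. The sum of the gains of its excursions is the difference between its payoff and that of $\rho$. Therefore

$$
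J(\rho^m)-J(\rho)\ge\mathbb E\sum_{t<N}\chi^m_t\Lambda^m_t=\mathbb E\sum_{t<N}\big(\Lambda^{m+1}_t-\Lambda^m_t\big).\tag{4.1}
$$

*Step 2. The final prices leave almost no profit.* We claim that $\Pi^{M+1}_t\le3\zeta$ at every node.

Suppose first that $\chi^m_t=0$ for some $m$. Then $\rho^m$ was in regime $\rho_t$ and started no excursion, so $\Pi^m_t\le\tilde\Pi^m_t+\zeta\le3\zeta$. Profits decrease as prices increase, and the claim follows.

Otherwise, $\Lambda^{M+1}_t=2^M\zeta\ge2(N+1)B$. This is at least the gain of any excursion, so $\Pi_t^{M+1}\le0$.

*Step 3. Contraction.* An optimal strategy differs from $\rho$ by at most $N$ excursions, which occupy disjoint steps. Step 2 and (4.1) give

$$
V^*-J(\rho)\le3N\zeta+\mathbb E\sum_{t<N}\Lambda^{M+1}_t\le4N\zeta+\sum_{m=1}^M\big(J(\rho^m)-J(\rho)\big).
$$

The selected strategy $\rho'$ is within $2\zeta$ of the best $\rho^m$. Thus

$$
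V^*-J(\rho')\le\Big(1-\frac1M\Big)\big(V^*-J(\rho)\big)+\Big(\frac{4N}M+2\Big)\zeta.
$$

Choose $1/\zeta=e^{O(L)}$ such that $(4N+2M+1)\zeta\le\eta/2$. Then $M=O(L)$. The initial gap is at most $2(N+1)B$, so after $\lceil M\ln(4(N+1)B/\eta)\rceil=O(L^2)$ rounds, the estimate of $J(\rho)$ is within $\eta$ of $V^*$.

Each round makes $M$ successive calls to $\mathcal Q_{k-1}$, with data bounded by $O(NB)$. The total depth is $O(L^{a+3})$, and Remark 2.1 concludes. ∎

### 4.3 Proof of Proposition 3.3

Consider one round of Routine C, and put $v=(V-U)/\delta$, so that $\|v\|\le1$. We show that $|\bar Y-v_0(i_0)|\le1/2$. The argument $i_0$ is omitted at date $0$.

*Step 1. The corrected problem.* Before the truncations at $-2$ and $-1$, the data $(R,G)$ define a problem of $\mathcal Q_k$ with value $v$. Its Bellman inequalities give $R\le2$ and $G\le1$. The truncations only create candidates of value at most $-1\le v$, so they leave $v$ unchanged. We thus have

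$$
\|R\|\le2,\qquad\|G\|\le1,\qquad\|v\|\le1.
$$

Let $(\iota^*,\tau^*)$ be optimal for this problem. Then $\mathbb E\sum_{t<\tau^*}R_t(\iota^*_t,\iota^*_{t+1})\ge-2$.

*Step 2. The horizon $\sigma$ loses little.* Let $u$ be the exact value of the problem of $\mathcal P_k$ in (ii). Since $\|R\|\le2$, we have $|u_t(i)-u_t(j)|\le4$. The Bellman inequalities and the $1$-optimality of $\rho$ yield

$$
-2\le u_0-\mathbb E\,u_{\tau^*}(\iota^*_{\tau^*})\le u_0-\mathbb E\,u_{\tau^*}(\rho_{\tau^*})+4\le\mathbb E\sum_{t<\tau^*}\ell_t+5.\tag{4.2}
$$

Let $y$ be the exact value of the problem of $\mathcal Q_1$ in (ii). For every stopping time $\tau\ge t$,

$$
\mathbb E_t\sum_{s=t}^{\tau-1}\ell_s\le v_t(\rho_t)-\mathbb E_tv_\tau(\rho_\tau)\le2.
$$

Hence $0\le y\le2$ and $y_t-\ell_t-\mathbb E_ty_{t+1}\in[0,4]$. The increments of $A$ are within $2\zeta$ of these numbers. Summing gives, for every stopping time $\tau$,

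$$
\Big|\mathbb EA_\tau+\mathbb E\sum_{t<\tau}\ell_t\Big|\le2+2N\zeta\le3.\tag{4.3}
$$

By (4.2) and (4.3), $\mathbb EA_{\tau^*}\le10$. Therefore $\mathbb P(\sigma<\tau^*)\le\mathbb P(A_{\tau^*}\ge200)\le1/20$.

Let $\bar v$ be the value of the corrected problem when exit is compulsory at $\sigma$. Up to $\sigma$ we have $-1\le G\le\bar v\le v\le1$. Following $\iota^*$ and exiting at $\tau^*\wedge\sigma$ shows that

$$
v_0-\tfrac1{10}\le\bar v_0\le v_0.\tag{4.4}
$$

Put $z_t=\bar v_t(\rho_t)$, and for $t<\sigma$ define

$$
\Lambda^*_t=z_t-\ell_t-\mathbb E_tz_{t+1}\in[0,4].
$$

Since $A_\sigma\le205$, (4.3) implies

$$
\mathbb E\sum_{t<\sigma}\Lambda^*_t=z_0-\mathbb Ez_\sigma-\mathbb E\sum_{t<\sigma}\ell_t\le210.\tag{4.5}
$$

*Step 3. Lower bound on $Y$.* Fix $\Lambda\ge0$, and let $H$ be the exact value of the relaxed problem. Using only reference moves from $(t,\rho_t)$ earns $\theta_t$, so $h_t:=H_t(\rho_t)-\theta_t\ge0$. Put

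$$
q=\mathbb P(\nu\le\sigma),\qquad\bar h=\mathbb E\big[h_\nu\mathbf 1_{\{\nu\le\sigma\}}\big].
$$

The computed rewards are within $\zeta$ of the exact ones, so $J_\Lambda(\pi)\ge H_0-(2N+1)\zeta$. On $\{\nu\le\sigma\}$, the strategy $\pi$ is in regime $\rho_\nu$ at date $\nu$. From there it earns at most $H_\nu(\rho_\nu)$, while $\hat\pi$ earns $\theta_\nu$. Hence

$$
J_\Lambda(\hat\pi)\ge H_0-(2N+1)\zeta-\bar h.\tag{4.6}
$$

We now bound $H_0$ from below. Let $\bar\tau\le\sigma$ be the exit time of an optimal strategy for $\bar v$, and set $\tau'=\bar\tau\wedge(\nu-1)$. This is a stopping time, because the twentieth restart of $\pi$ is decided at date $\nu-1$.

Follow that optimal strategy by ordinary moves until $\tau'$. If $\tau'<\sigma$, restart at $\tau'$ and then use reference moves. The restart and the subsequent moves together have conditional mean $G_{\tau'}-\frac1{10}$. Exiting at $\tau'$ instead of $\bar\tau$ loses at most $2$, and only on $\{\nu\le\sigma\}$. This strategy therefore earns at least $\bar v_0-2q-\frac1{10}$.

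On $\{\nu\le\sigma\}$ it has restarted before $\nu$, and is in regime $\rho_\nu$ at date $\nu$. Playing optimally from there adds $\bar h$. Thus $H_0\ge\bar v_0-2q-\frac1{10}+\bar h$. In (4.6) the term $\bar h$ cancels, and (2.3) gives

$$
Y\ge\bar v_0-\tfrac1{10}-(2N+1)\zeta.\tag{4.7}
$$

*Step 4. Upper bound on $Y$.* Write $\langle f,f'\rangle=\mathbb E\sum_{t<\sigma}f_tf'_t$. With the moves of $\hat\pi$ held fixed, its payoff is affine in the prices. A reference move at $t$ collects $\Lambda_t$, and a restart at $s$ pays in expectation all $\Lambda_t$ with $s<t<\sigma$. Therefore

$$
J_\Lambda(\hat\pi)-J_{\Lambda^*}(\hat\pi)=\langle\Lambda-\Lambda^*,\gamma\rangle.
$$

For the prices $\Lambda^*$ we have $\theta=z$. For each move from $(t,i)$, consider its reward plus the conditional mean of $\bar v_{t+1}$ at its destination. This sum is:

- at most $\bar v_t(i)$ for an ordinary move;
- equal to $z_t=\bar v_t(\rho_t)$ for a reference move;
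- equal to $G_t(i)-\frac1{10}\le\bar v_t(i)-\frac1{10}$ for a restart.

Since $\hat\pi$ makes twenty restarts on $\{\nu\le\sigma\}$, summing gives $J_{\Lambda^*}(\hat\pi)\le\bar v_0-2q$. Consequently,

$$
Y\le\bar v_0+\langle\Lambda-\Lambda^*,\gamma\rangle,\qquad-20\le\gamma\le1.\tag{4.8}
$$

*Step 5. Averaging over the updates.* With $0\ln0=0$, consider

$$
\Psi_m=\mathbb E\sum_{t<\sigma}\Big[\Lambda^*_t\ln\frac{\Lambda^*_t}{\Lambda^m_t}-\Lambda^*_t+\Lambda^m_t\Big]\ge0.
$$

By (4.5), $\Psi_1\le210\ln(4N)+1$. Each summand is increasing in $\Lambda^m_t$ on $[\Lambda^*_t,\infty)$, so capping the prices at $4$ cannot increase it. Using $-\ln(1-x)\le x+x^2$ for $|x|\le1/2$, and (4.5) again,

$$
\Psi_{m+1}\le\Psi_m-\alpha\langle\Lambda^m-\Lambda^*,\gamma^m\rangle+400\cdot210\,\alpha^2.
$$

It follows that

$$
\frac1M\sum_{m=1}^M\langle\Lambda^m-\Lambda^*,\gamma^m\rangle\le\frac{210\ln(4N)+1}{\alpha M}+84000\,\alpha\le\frac15.
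$$

Each $Y^m$ is estimated within $(N+1)\zeta$. Combining (4.4), (4.7) and (4.8), we obtain

$$
|\bar Y-v_0|\le\tfrac15+(3N+2)\zeta\le\tfrac12.
$$

A round makes one call to $\mathcal Q_1$ and $O(L)$ successive calls to $\mathcal P_k$, with data bounded by $O(N)$. It passes only the new $U$ to the next round, so the copies of Remark 2.1 do not multiply from round to round. As $O(L)$ rounds suffice, the depth is $O(L^{a+2})$. ∎

### 4.4 Proof of Theorem 3.1

Here $L=\ln(3N/\varepsilon)$.

*Step 1. Passage to the tree.* This is the argument of [KMN02]. Let $\Delta_t$ be the supremum over $x$ of the expected maximal difference between $V_t(x,\cdot)$ and the value on a tree sampled from $(t,x)$. We have $|V|\le N+1$, and we bound the maximum of the $K$ sampling errors by their Euclidean norm. This gives

$$
\Delta_N=0,\qquad\Delta_t\le\Delta_{t+1}+(N+1)\sqrt{K/n}.
$$

The same right-hand side bounds the error on the continuation values. With $n=\lceil16KN^2(N+1)^2\varepsilon^{-2}\rceil$, we get $\Delta_0\le\varepsilon/4$.

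*Step 2. Sampling.* By Propositions 3.1–3.3, $\mathcal P_2$ has order $4$ and each further regime adds $5$. So a scheme of depth $O(L^{5K-6})$ solves the problem on the tree with accuracy $\varepsilon/4$.

Realize each operation (O3), at each node, as an empirical mean over $S$ uniformly drawn continuations of that node. These draws are independent for different operations and nodes. Condition on the tree and on the earlier operations, and suppose that these met their tolerances. Then $\Phi$ is a fixed function bounded by some $b=e^{O(L)}$. By Hoeffding's inequality, a given coordinate violates its tolerance at a given node with probability at most $2\exp(-S\zeta^2/(2b^2))$.

There are at most $(N+1)n^N$ nodes, and $e^{O(L)}$ operations and coordinates. The logarithm of their product is $O(NL)$. Hence some $S=e^{O(L)}$ ensures that all tolerances are met, except with probability $\varepsilon/(4(N+1))$. After clipping the output to $[-N-1,N+1]$, its mean absolute error is at most $\varepsilon/4+\varepsilon/4+\varepsilon/2$.

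*Step 3. Cost.* Generate nodes, continuations and values only when they are requested, and store them for later requests. This does not change the law of the output.

One value of a process requires at most $S(N+1)+n$ values of each earlier process, and $e^{O(L)}$ further operations. The cost $c_m$ of one value of the $m$-th process therefore satisfies

$$
c_m\le e^{O(L)}\Big(1+\sum_{m'<m}c_{m'}\Big).
$$

So $c_m\le e^{O(mL)}$. Taking $m=O(L^{5K-6})$ proves the theorem. ∎

### 4.5 Proof of Theorem 3.2

The construction iterates Shamir's secret sharing [Sha79] along a tree.

*Step 1. The problems.* Let $X_t=(\omega_1,\dots,\omega_t)$ have independent uniform letters in the field $\mathbb F_p$. The regimes are the pairs $(i,a)\in\mathbb F_p^2$, and any surplus regimes are copies of one of them. At date $t\ge1$, regime $(i,a)$ has the *label* $c=a+\omega_ti$. At date $0$ the label is $0$. For $t<D$, a move from a regime with label $c$ to any $(c,a')$ earns $0$, and every other move earns $-1$.

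Choose a secret $s_\emptyset\in\{0,1\}$ and independent uniform variables $a_x\in\mathbb F_p$, indexed by words. Define recursively

$$
s_{x\omega}=a_x+\omega s_x.
$$

At date $D$ and state $x$, the reward is $\mathbf 1_{\{c=s_x\}}$. All later rewards vanish.

We claim that the value at a word $x$ of length $t\le D$ is $1$ if $c=s_x$, and $1-(1-1/p)^{D-t}$ otherwise. This holds for $t=D$. For $t<D$, a penalized move is worth at most $0$ and may be ignored. After a move to $(c,a')$, the next label is $a'+\omega c$.

If $c=s_x$, the choice $a'=a_x$ matches $s_{x\omega}$ for every $\omega$. If $c\ne s_x$, every choice of $a'$ matches it for exactly one $\omega$. The claim follows by backward induction. The two choices of $s_\emptyset$ thus give values that differ by

$$
(1-1/p)^D\ge e^{-D/(p-1)}\ge3\varepsilon.\tag{4.9}
$$

*Step 2. Few evaluations reveal nothing.* Call the words of length $D$ leaves. Let $x$ have length $D-h$, and let $F$ be a set of fewer than $2^h$ leaves extending $x$. We show by induction on $h$ that the conditional law of $(s_w)_{w\in F}$ given $s_x$ does not depend on $s_x$.

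For $h=0$ the set is empty. For $h\ge1$, at most one child of $x$ has $2^{h-1}$ or more descendants in $F$. Given the secrets of the children, the subtrees are independent. By induction, the joint law on $F$ depends at most on the secret of this exceptional child. That secret is uniform whatever $s_x$ is, because $a_x$ is uniform.

Now suppose that an algorithm always makes fewer than $2^D$ evaluations. Fix its internal randomness and the simulator's outputs, which are independent of the secrets. Each possible transcript is determined by the secrets of a fixed set of fewer than $2^D$ leaves. Its probability is therefore the same for $s_\emptyset=0$ and $s_\emptyset=1$.

The output thus has the same law in both cases. A mean absolute error of at most $\varepsilon$ in both would put the two values within $2\varepsilon$, contradicting (4.9). ∎

## 5 Application to Diffusions

We report no numerical tests, since the constants above are far too large for practical use. We give instead a consequence in continuous time.

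Let $d\mathcal X_t=\mu(\mathcal X_t)dt+\Sigma(\mathcal X_t)dW_t$ in $\mathbb R^d$, with $\mathcal X_0=x_0$. Assume that $\mu$ and $\Sigma$ are $C_0$-Lipschitz for the Euclidean and Frobenius norms. Let the switching costs $c_{ij}\ge0$ be constant, with $c_{ii}=0$ and $c_{il}\le c_{ij}+c_{jl}$. Consider

$$
v=\sup_\iota\mathbb E\Big[\int_0^1f_{\iota_s}(\mathcal X_s)\,ds-\sum_{0\le s\le1}c_{\iota_{s-}\iota_s}+\varphi_{\iota_1}(\mathcal X_1)\Big],
$$

where $\iota$ is adapted and right-continuous, has finitely many switches, and starts from $\iota_{0-}=i_0$. Let $\Gamma\ge1$ bound $|\mu(x_0)|$, $|\Sigma(x_0)|$, $c_{ij}$, $|f_i|$, $|\varphi_i|$ and the Lipschitz constants of $f_i$ and $\varphi_i$.

**Proposition 5.1.** *For $K\ge2$ and $\varepsilon\in(0,1]$, the value $v$ can be computed with mean absolute error $\varepsilon$ using*

$$
d^2\exp\big(C\ln^{5K-5}(3\Gamma/\varepsilon)\big)
$$

*operations, Gaussian samples and evaluations of the coefficients. The constant $C$ depends only on $K$ and $C_0$.*

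*Proof.* Let $X$ be the Euler scheme with step $h=1/N$. Itô's isometry and Gronwall's lemma give the standard bound $\mathbb E|X_t-\mathcal X_s|\le C\Gamma\sqrt h$ for $|s-th|\le h$, with $C$ independent of $d$. Let $v_N$ be the value of (1.1) for

$$
r_t(x,i,j)=hf_j(x)-c_{ij},\qquad g(x,i)=\max_j\{\varphi_j(x)-c_{ij}\}.
$$

Every discrete strategy defines a continuous one, so $v_N\le v+C\Gamma^2\sqrt h$.

Conversely, fix a continuous strategy $\iota$ and $u\in[0,h)$. Hold $i_0$ during step $0$, hold $\iota_{(t-1)h+u}$ during step $t\ge1$, and switch finally to $\iota_1$. This strategy is adapted, and by the triangle inequality it pays no more switching costs than $\iota$. Averaged over $u$, its running reward after step $0$ is $\int_0^{1-h}f_{\iota_s}(X_{\lfloor s/h\rfloor+1})\,ds$. Hence $v_N\ge v-C\Gamma^2\sqrt h$.

Take $N=O(\Gamma^4\varepsilon^{-2})$, divide the rewards by $2\Gamma$, and apply Theorem 3.1. ∎

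The proposition needs no ellipticity, no regularity of the value function, and no positive lower bound on the switching costs.

Two questions remain open. The first is whether the cost of (1.1) is polynomial in $N/\varepsilon$ for each fixed $K$. The second is the correct dependence on $K$, for which Theorems 3.1 and 3.2 leave a wide gap.
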